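\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\ac}{\text{\rm{ac}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Decaying Perturbations on Periodic Trees]{Sum Rules and Decaying
Perturbations of Periodic Jacobi Matrices on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

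\thanks{2020 {\it Mathematics Subject Classification}. Primary: 47B36;
Secondary: 47A10, 81Q10}

\begin{abstract}
We determine how fast a potential must decay in order to preserve the
absolutely continuous spectrum of a periodic Jacobi matrix on a tree. If
$\abs{V(x)}\leq v_{\abs{x}}$ and $\sum\sqrt n\,v_n^2<\infty$, then a local
Szeg\H{o} condition holds in every band. Among monotone bounds, this is optimal
whenever the way the current divides at the vertices depends on the energy. For
periodic operators on a regular tree, that is so unless the operator is
isotropic. Thus the Deift-Killip theorem fails on periodic trees, and the
critical power of decay is $3/4$ rather than $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the stability of absolutely continuous spectrum under
slowly decaying perturbations. Square summability is known to suffice for
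periodic operators on the line, and for the free operator on a regular tree. We
take up the setting that contains both, periodic operators on trees, and find
that the answer is different.

Let $\calG$ be a finite connected graph, possibly with loops and multiple
edges, whose degrees are at least $2$ and not all equal to $2$. Let $\calT$ be
its universal cover and $d(x)$ the degree of $x\in\calT$. A periodic Jacobi
matrix on $\calT$ is an operator
\begin{equation}\label{1.1}
(Hu)(x)=b(x)u(x)+\sum_{y\sim x}a_{xy}u(y)
\end{equation}
on $\ell^2(\calT)$, where $a_{xy}=a_{yx}>0$ and $b(x)\in\bbR$ are lifted from
$\calG$. We fix a root $o$, write $\abs{x}$ for the distance from $o$, and
consider real potentials with
\begin{equation}\label{1.2}
\abs{V(x)}\leq v_{\abs{x}}
\end{equation}
The spectral measure of $H+V$ and $\delta_o$ is denoted $\mu$ or $\mu^V$, and
$\Sigma_{\ac}$ stands for the essential support of the a.c.\ spectrum.

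Deleting an edge $xy$ cuts $\calT$ in two. Let $m_{xy}(z)$ be the diagonal
Green's function, at $y$, of the restriction of $H$ to the part containing $y$.
Apart from a finite set, $\sigma(H)$ is a finite union of open intervals on
which all the $m_{xy}$ are analytic and have positive imaginary part
(Proposition~\ref{P2.1}). We call these intervals \emph{bands}. A band is
\emph{chromatic} if there is a vertex $x$ with $d(x)\geq3$, and two neighbors
$y,y'$ of $x$, for which
\begin{equation}\label{1.3}
\frac{\Ima m_{xy}(E)}{\Ima m_{xy'}(E)}
\end{equation}
is not constant on the band. This means that an outgoing wave divides its
current among the branches in proportions that depend on its energy.

Our first result is the following:

\begin{main}\label{T1}
Suppose \eqref{1.2} holds and
\begin{equation}\label{1.4}
\sum_n\sqrt n\,v_n^2<\infty
\end{equation}
Then for every compact interval $K$ contained in a band,
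\begin{equation}\label{1.5}
\int_K\ln\biggl(\frac{d\mu_{\ac}}{dE}\biggr)\,dE>-\infty
\end{equation}
In particular, $\Sigma_{\ac}(H+V)=\Sigma_{\ac}(H)$. In a band that is not
chromatic, \eqref{1.5} holds as soon as $\sum v_n^2<\infty$.
\end{main}

The factor $\sqrt n$ cannot be improved. Let $\calV$ be the set of all $V$
obeying \eqref{1.2}, with the topology of pointwise convergence. It is compact
and metrizable.

\begin{main}\label{T2}
Suppose $v_n$ decreases to $0$ and $\sum\sqrt n\,v_n^2=\infty$. Then for all $V$
in a dense $G_\delta$ subset of $\calV$, the spectrum of $H+V$ is purely
singular continuous in every chromatic band.
\end{main}

{\it Remarks.} 1. So in a chromatic band, all potentials that are
$O(\abs{x}^{-\gamma})$ preserve the a.c.\ spectrum if and only if $\gamma>3/4$.
At $\gamma=3/4$, a small constant does not help.

\smallskip
2. Theorem~\ref{T1} needs no monotonicity of $v_n$, and no symmetry or
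randomness of $V$.

\smallskip
For the free operator on the line, Deift-Killip \cite{DK} proved that square
integrable potentials preserve the a.c.\ spectrum. Periodic backgrounds were
treated by Killip \cite{Ki} and Damanik-Killip-Simon \cite{DKS}, and random
potentials show that the power $1/2$ is optimal \cite{KLS}. Simon \cite{S00}
conjectured an analog on $\bbR^d$, which Becker-Yang \cite{BY} have recently
disproved. Denisov \cite{Den} proved the analog for the adjacency matrix of the
Bethe lattice, with averages over spheres in place of the bounds $v_n$; see
also \cite{DeK,Ku}. For that operator, Theorem~\ref{T1} gives nothing new.

The general theory of the operators \eqref{1.1} is developed in
Avni-Breuer-Simon \cite{ABS}. For a related class of trees, Keller-Lenz-Warzel
proved stability of the a.c.\ spectrum under small perturbations that have a
radial symmetry, when the tree is not regular \cite{KLW1}, and under small
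random perturbations \cite{KLW2}. To our knowledge, it has been open whether
the theorems of Killip and Denisov extend to \eqref{1.1}. Theorem~\ref{T2} says
that they do not, and Theorem~\ref{T1} is what replaces them.

Chromatic bands are the rule. Call $H$ \emph{isotropic} if, for each $x$, the
numbers $a_{xy}$, $d(y)$, and $b(y)$ are the same for all neighbors $y$ of $x$.

\begin{main}\label{T3}
Suppose all degrees are at least $3$ and some band is not chromatic. Then, for
each $x$, the numbers $a_{xy}^2(d(y)-2)$ and $b(y)$ are the same for all
neighbors $y$ of $x$.
\end{main}

This gives a complete answer for Jacobi matrices on regular trees, and for
Schr\"odinger operators on trees with all degrees at least $3$.

\begin{main}\label{T4}
Suppose all degrees are at least $3$, and that either $d(x)$ or $a_{xy}$ is
constant. Let $s=0$ if $H$ is isotropic and $s=\frac12$ otherwise. Let $v_n$
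decrease to $0$. If $\sum n^sv_n^2<\infty$, then
$\Sigma_{\ac}(H+V)=\Sigma_{\ac}(H)$ for all $V\in\calV$. If
$\sum n^sv_n^2=\infty$, then $H+V$ has no a.c.\ spectrum for some $V\in\calV$.
\end{main}

{\it Remark.} For example, on the tree of degree $3$, take $b=0$ and give the
three edges at each vertex the weights $1,1,1+t$. The critical power is $1/2$
for $t=0$ and $3/4$ for every $t>0$.

\smallskip
Our main tool is the recursion for $m$-functions. Write $y\succ x$ if $y\sim x$
and $\abs{y}=\abs{x}+1$, and in that case put $a_y=a_{xy}$. Let $\calT_x$
consist of $x$ and its descendants, let $H_x$ be the restriction of $H$ to
$\calT_x$, and set
$m_x(z)=\langle\delta_x,(H_x+V-z)^{-1}\delta_x\rangle$. Then $m_o$ is the Borel
transform of $\mu$, and
\begin{equation}\label{1.6}
-m_x^{-1}=z-b(x)-V(x)+\sum_{y\succ x}a_y^2m_y
\end{equation}
As in Denisov \cite{Den}, we take imaginary parts, apply Jensen's inequality,
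and average over rays. This is the tree version of the step-by-step sum rules
of \cite{KS,SZ}, and we pass to limits by the semicontinuity of entropy, as in
\cite{KS}.

The new feature is that the measure on rays depends on the energy. At depth
$n$, its analytic continuation stays bounded within distance $n^{-1/2}$ of the
real axis, and moving a contour only that far costs the factor $\sqrt n$ in
\eqref{1.4}. The same scale is behind Theorem~\ref{T2}. The first $n$ steps of
a typical ray reveal the energy to within $n^{-1/2}$, so the potential on each
branch can be tuned to reflect just the energies that use that branch.

Section~\ref{s2} contains the estimates on $m$-functions that we need.
Section~\ref{s3} derives the sum rule, and Section~\ref{s4} uses it to prove
Theorem~\ref{T1}. Theorem~\ref{T2} is proven in Section~\ref{s5}, and
Theorems~\ref{T3} and \ref{T4} in Section~\ref{s6}.

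\section{The $m$-Functions Near a Band}\label{s2}

For adjacent $x$ and $y$, the unperturbed form of \eqref{1.6} is
\begin{equation}\label{2.1}
-m_{yx}^{-1}=z-b(x)+\sum_{w\sim x,\;w\neq y}a_{xw}^2m_{xw}
\end{equation}
The function $m_{xy}$ depends only on the directed edge of $\calG$ that lies
under $(x,y)$. We use two known facts. First, each $m_{xy}$ is an algebraic
function of $z$ \cite{ABS}. Second, under our hypotheses on $\calG$, every
directed edge can be reached from every other by a nonbacktracking path (see,
e.g., \cite{OW}).

\begin{proposition}\label{P2.1}
There is a finite set $F\subset\bbR$ such that all $m_{xy}$ continue
analytically from the upper half-plane through $\bbR\setminus F$, and on each
component $I$ of $\bbR\setminus F$, either all $\Ima m_{xy}$ are strictly
positive, or $I\cap\sigma(H)=\emptyset$.
\end{proposition}

\begin{proof}
The $m_{xy}$ and the diagonal Green's functions of $H$ form a finite family of
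algebraic functions. Put their real zeros and singularities in $F$. On each
remaining interval, $\Ima m_{xy}$ is algebraic, so it vanishes identically or
has finitely many zeros, which we add to $F$. If one $\Ima m_{xy}$ vanishes
identically on $I$, then all do, by \eqref{2.1} and the second fact. In that
case, all diagonal Green's functions are real and analytic on $I$, so $I$
contains no spectrum.
\end{proof}

We fix $F$. The bands are the components of the first kind. If $v_n\to0$, then
$V$ is compact, so the essential spectrum of $H+V$ agrees with the union of the
bands up to a finite set.

Write $m_x^0$ for $m_x$ when $V=0$. If $V$ has finite support, then $m_x=m_x^0$
for large $\abs{x}$. Working inwards with \eqref{1.6}, we see that every $m_x$
is analytic through each band and has positive imaginary part there. So in the
bands,
\begin{equation}\label{2.2}
d\mu=\pi^{-1}\Ima m_o(E)\,dE
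\end{equation}
Since any vertex can serve as the root, $H+V$ then has no eigenvalues in the
bands.

Now fix a compact interval $K=[\alpha,\beta]$ in a band, and define
$\tilde m_x(z)=\overline{m_x^0(\bar z)}$ near $K$. These functions also solve
\eqref{1.6} with $V=0$. Choose $\eta_0\in(0,1]$ so small that on a neighborhood
of
\[
\Omega=\{z=E+i\eta\mid E\in K,\ 0\leq\eta\leq\eta_0\}
\]
the $m_x^0$ and $\tilde m_x$ are analytic, with $\Ima m_x^0\geq c$ and
$\Ima\tilde m_x\leq-c$. Through Section~\ref{s4}, $V$ has finite support unless
we say otherwise, and $c,C$ are positive constants that depend only on $H$,
$K$, and $\sup v_n$.

For $y\succ x$, define
\begin{equation}\label{2.3}
D_x=\sum_{w\succ x}a_w^2(m_w^0-\tilde m_w)=\frac1{\tilde m_x}-\frac1{m_x^0},
\qquad p_y=\frac{a_y^2(m_y^0-\tilde m_y)}{D_x}
\end{equation}
Then $\Ima D_x\geq c$ and $\sum_{y\succ x}p_y=1$. Let $P(o)=1$ and
$P(y)=P(x)p_y$. For real $E$, $D_x$ is purely imaginary and $p_y\geq c$. In that
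case, $P(x)$ is the probability that a random ray with transition probabilities
$p_y$ passes through $x$. These measures on rays appear, for example, in
\cite{AS}.

\begin{lemma}\label{L2.2}
On $\Omega$, we have $\abs{p_y(z)}=p_y(E)+O(\eta^2)$ and
\begin{equation}\label{2.4}
\sum_{\abs{x}=n}\abs{P(x)}\leq e^{Cn\eta^2}
\end{equation}
If the band is not chromatic, the left side of \eqref{2.4} is at most $C$.
\end{lemma}

\begin{proof}
We have $p_y(z)=p_y(E)+i\eta p_y'(E)+O(\eta^2)$, where $p_y(E)\geq c$ and
$p_y'(E)$ is real. This gives the first claim, so
$\sum_{y\succ x}\abs{p_y}\leq1+C\eta^2$, which implies \eqref{2.4}. If the band
is not chromatic, $p_y$ is a positive constant whenever $\abs{y}\geq2$.
\end{proof}

We measure the effect of $V$ by
\begin{equation}\label{2.5}
\zeta_x=\frac{m_x-m_x^0}{m_x^0-\tilde m_x}
\end{equation}
and we put $\tau_N=\sum_{n\geq N}v_n^2$, which we assume is finite.

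\begin{lemma}\label{L2.3}
For $z\in\Omega$ with $\eta>0$, let
$g_n=\max_{\abs{x}=n}\min(1,\abs{\zeta_x}^2)$. Then
\begin{equation}\label{2.6}
\sup_{n\geq N}g_n\leq C\tau_N\eta^{-1},\qquad
\sum_{n\geq N}g_n\leq C\tau_N\eta^{-2}
\end{equation}
\end{lemma}

\begin{proof}
Let $\abs{x}=n$, $\psi^0=(H_x-z)^{-1}\delta_x$, and
$\psi=(H_x+V-z)^{-1}\delta_x$. Then
\begin{equation}\label{2.7}
m_x-m_x^0=-\sum_{w\in\calT_x}\psi^0(w)V(w)\psi(w),\qquad
\eta\|\psi\|^2=\Ima m_x
\end{equation}
For $w\in\calT_x$, the restriction of $\psi^0$ to $\calT_w$ is a multiple of
$(H_w-z)^{-1}\delta_w$. Therefore
\[
\sum_{u\in\calT_w}\abs{\psi^0(u)}^2
=\abs{\psi^0(w)}^2\,\frac{\Ima m_w^0}{\eta\abs{m_w^0}^2}
\]
Let $\ell_k$ be the sum of $\abs{\psi^0(w)}^2$ over $\abs{w}=n+k$, and let
$L_k=\sum_{j\geq k}\ell_j$. The last identity shows that
$c\eta L_k\leq\ell_k\leq C\eta L_k$. So $L_{k+1}\leq(1-c\eta)L_k$. Since
$L_0\leq C/\eta$, we get $\ell_k\leq Ce^{-c\eta k}$.

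Now apply the Schwarz inequality in \eqref{2.7} and use
$\Ima m_x\leq C(1+\abs{\zeta_x})$. The result is
\[
\tfrac12\min(1,\abs{\zeta_x}^2)\leq\frac{\abs{\zeta_x}^2}{1+\abs{\zeta_x}}
\leq\frac C\eta\sum_{k\geq0}e^{-c\eta k}v_{n+k}^2
\]
Both bounds in \eqref{2.6} follow.
\end{proof}

\section{A Step-by-Step Sum Rule}\label{s3}

On $\Omega$, each of $m_x/m_x^0$ and
$1+\zeta_x=(m_x-\tilde m_x)/(m_x^0-\tilde m_x)$ is a ratio of two points of the
open upper half-plane. So, with principal logarithms,
\begin{equation}\label{3.1}
r_x=\ln\frac{m_x}{m_x^0}-\ln(1+\zeta_x)
+\sum_{y\succ x}p_y\ln(1+\zeta_y)-\frac{V(x)}{D_x}
\end{equation}
is analytic near $\Omega$. For $E\in K$, we also define
\begin{gather*}
\rho_x=\frac{\Ima m_x}{\Ima m_x^0}=1+2\Rea\zeta_x,\qquad
Z_x=\ln\frac{\abs{1+\zeta_x}^2}{\rho_x}\\
J_x=\ln\biggl(\,\sum_{y\succ x}p_y\rho_y\biggr)-\sum_{y\succ x}p_y\ln\rho_y
\end{gather*}
By Jensen's inequality, $J_x\geq0$. All of $r_x$, $Z_x$, and $J_x$ vanish for
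large $\abs{x}$.

\begin{theorem}[Step-by-Step Sum Rule]\label{T3.1}
For $E\in K$,
\begin{equation}\label{3.2}
Z_x+J_x=\sum_{y\succ x}p_yZ_y-2\Rea r_x
\end{equation}
Consequently,
\begin{equation}\label{3.3}
\ln(4\rho_o)\geq2\Rea\sum_xP(x)r_x
\end{equation}
\end{theorem}

\begin{theorem}[Remainder Bounds]\label{T3.2}
Let $z\in\Omega$, $\eta>0$, and $\abs{x}=n$. Then
\begin{equation}\label{3.4}
\abs{r_x}\leq C\eta^{-1}(g_{n+1}+v_n^2)
\end{equation}
Let $\Gamma(\zeta)=\abs{\zeta}^2/(1+2\Rea\zeta)$. There are constants
$c_0,C_0>0$ such that if $g_{n+1}+v_n^2\leq c_0$, then
\begin{equation}\label{3.5}
\abs{r_x}\leq C_0\biggl(\,\sum_{y\succ x}\abs{p_y}\Gamma(\zeta_y)
-\Gamma(\zeta_x)\biggr)+C(\eta g_{n+1}+\eta^{-1}v_n^2)
\end{equation}
\end{theorem}

{\it Remarks.} 1. The first term in \eqref{3.5} telescopes when it is summed
against $\abs{P(x)}$. This is what gives the sharp power of $\eta$.

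\smallskip
2. $\Gamma$ is a function of hyperbolic distance. The convexity of such
functions was used on trees by Froese-Hasler-Spitzer \cite{FHS}.

\begin{proof}[Proof of Theorem~\ref{T3.1}]
The imaginary part of \eqref{1.6}, divided by the same identity for $V=0$, is
\[
\rho_x=\abs{m_x/m_x^0}^2\sum_{y\succ x}p_y\rho_y
\]
Take logarithms and use $\Rea(V(x)/D_x)=0$ to get \eqref{3.2}. Multiply by
$P(x)$ and sum over $x$ to find
\[
Z_o+\sum_xP(x)J_x=-2\Rea\sum_xP(x)r_x
\]
Since $\Rea(1+\zeta_o)\geq\frac12$, we have $Z_o\geq-\ln(4\rho_o)$, and
\eqref{3.3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.2}]
All sums below are over $y\succ x$. Put
\[
s_x=\sum p_y\zeta_y-\frac{V(x)}{D_x}
\]
By \eqref{1.6} and \eqref{2.3}, $1/m_x^0-1/m_x=D_xs_x$ and
$1/\tilde m_x-1/m_x=D_x(1+s_x)$. These can be rewritten as
\begin{equation}\label{3.6}
\frac{m_x}{m_x^0}=\frac{1+\zeta_x}{1+s_x},\qquad
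\frac{\zeta_x}{1+\zeta_x}=\frac{m_x^0}{\tilde m_x}\,\frac{s_x}{1+s_x}
\end{equation}

Suppose first that $g_{n+1}+v_n^2\leq c_0$, with $c_0$ small. Let
$t=g_{n+1}^{1/2}$, so that $\abs{\zeta_y}\leq t$, and let
$\omega=\max_{y,y'\succ x}\abs{\zeta_y-\zeta_{y'}}$. By \eqref{3.6}, $s_x$ and
$\zeta_x$ are $O(t+v_n)$, and
\[
r_x=\sum p_y\ln(1+\zeta_y)-\ln(1+s_x)-\frac{V(x)}{D_x}
\]
Expand each logarithm about the point $\sum p_y\zeta_y$. Since $\sum p_y=1$,
this gives
\begin{equation}\label{3.7}
\abs{r_x}\leq C(\omega^2+tv_n+v_n^2)
\end{equation}
In particular, \eqref{3.4} holds in this case.

To bound $\omega$, note that $\Gamma(\zeta)=\abs{w}^2/(1-\abs{w}^2)$ with
$w=\zeta/(1+\zeta)$. Since $\abs{m_x^0/\tilde m_x}=1+O(\eta)$, \eqref{3.6}
implies
\[
\Gamma(\zeta_x)\leq(1+C\eta)\Gamma(s_x)
\]
Next, $s_x=\sum p_y(E)\zeta_y+O(\eta t+v_n)$, and $p_y(E)\geq c$. Near $0$, the
function $\Gamma$ is uniformly convex and has gradient $O(\abs{\zeta})$. Hence
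\[
\Gamma(\zeta_x)\leq\sum p_y(E)\Gamma(\zeta_y)-c\omega^2
+C(\eta t^2+tv_n+v_n^2)
\]
By Lemma~\ref{L2.2}, we may replace $p_y(E)$ by $\abs{p_y(z)}$ here. Solve for
$\omega^2$, insert the result in \eqref{3.7}, and use
$tv_n\leq\eta t^2+\eta^{-1}v_n^2$. This proves \eqref{3.5}.

It remains to prove \eqref{3.4} when $g_{n+1}+v_n^2>c_0$. At every vertex $w$,
$\abs{m_w}\leq1/\eta$, so $\abs{m_w}\geq c\eta$ by \eqref{1.6}. Also
$c\leq\abs{1+\zeta_w}\leq C/\eta$. Thus \eqref{3.1} gives
$\abs{r_x}\leq C/\eta$, which is enough.
\end{proof}

\section{The Local Szeg\H{o} Condition}\label{s4}

We will integrate \eqref{3.3} over $K$, using a separate contour for each
dyadic range of depths. For $0\leq N<N'$, let
\[
R_{N,N'}(z)=\sum_{N\leq\abs{x}<N'}P(x)r_x,\qquad
M=\max_{n\leq N'}\,\sum_{\abs{x}=n}\abs{P(x)}
\]

\begin{lemma}\label{L4.1}
For $z\in\Omega$ with $\eta>0$,
\begin{equation}\label{4.1}
\abs{R_{N,N'}(z)}\leq CM\tau_N\eta^{-3}
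\end{equation}
There is a $c_1>0$ such that if $\tau_N\leq c_1\eta$, then
\begin{equation}\label{4.2}
\abs{R_{N,N'}(z)}\leq CM\tau_N\eta^{-1}
\end{equation}
\end{lemma}

\begin{proof}
\eqref{4.1} follows from \eqref{3.4} and \eqref{2.6}. If $\tau_N\leq c_1\eta$
with $c_1$ small, then by \eqref{2.6}, we can use \eqref{3.5} for all
$\abs{x}\geq N$. Multiply it by $\abs{P(x)}$ and sum. Since $\Gamma\geq0$ near
$0$, the telescoping part is at most
\[
C_0\sum_{\abs{y}=N'}\abs{P(y)}\Gamma(\zeta_y)\leq CMg_{N'}
\]
The rest is at most $CM\sum_{n\geq N}(\eta g_{n+1}+\eta^{-1}v_n^2)$. By
\eqref{2.6}, both are bounded by $CM\tau_N/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\chi(z)=(z-\alpha)^3(\beta-z)^3$, and suppose for now that $V$ has finite
support. For $j\geq0$, set
\[
N_j=2^j-1,\qquad\eta_j=2^{-j/2}\eta_0,\qquad R_j=R_{N_j,N_{j+1}}
\]
By \eqref{1.4},
\begin{equation}\label{4.3}
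\sum_j\tau_{N_j}\eta_j^{-1}\leq C\sum_n\sqrt{n+1}\,v_n^2<\infty
\end{equation}

By Cauchy's theorem, $\int_K\chi R_j\,dE$ equals the integral over the other
three sides of the rectangle with base $K$ and height $\eta_j$. On that
rectangle, $M\leq C$ by \eqref{2.4}. On the vertical sides,
$\abs{\chi}\leq C\eta^3$, so by \eqref{4.1}, they contribute at most
$C\tau_{N_j}$. By \eqref{4.3}, there is a $j_0$, independent of $V$, such that
$\tau_{N_j}\leq c_1\eta_j$ for $j\geq j_0$. For those $j$, the top side
contributes at most $C\tau_{N_j}/\eta_j$. For $j<j_0$, we use \eqref{4.1} on the
top side. Summing over $j$ and using \eqref{2.2} and \eqref{3.3}, we obtain
\begin{equation}\label{4.4}
\int_K\chi(E)\ln\biggl(\frac{d\mu_{\ac}}{dE}\biggr)\,dE\geq-C'
\end{equation}
where $C'$ depends only on $H$, $K$, and the sequence $v_n$.

If the band is not chromatic, then $M\leq C$ on all of $\Omega$. We can then
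treat the entire sum in \eqref{3.3} with one rectangle of height $\eta_0$, and
\eqref{4.1} gives \eqref{4.4} whenever $\tau_0<\infty$.

For general $V$, let $V_n$ be its truncation to $\abs{x}\leq n$. Then
$H+V_n\to H+V$ strongly, so $\mu^{V_n}\to\mu^V$ weakly. Up to an additive
constant, the left side of \eqref{4.4} is the entropy of $\chi\,dE$ relative to
$\mu$, and this is weakly upper semicontinuous in $\mu$ \cite[Section~5]{KS}.
So \eqref{4.4} holds for $V$. The positive part of the logarithm is always
integrable, so we get \eqref{1.5} by applying \eqref{4.4} to a slightly larger
interval.

Thus $\Sigma_{\ac}(H+V)$ contains almost every point of every band. Outside the
bands, the essential spectrum is finite, so
$\Sigma_{\ac}(H+V)=\Sigma_{\ac}(H)$.
\end{proof}

\section{Potentials with No Absolutely Continuous Spectrum}\label{s5}

In this section, $v_n$ is as in Theorem~\ref{T2} and $I$ is a chromatic band.
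The \emph{type} of $x\neq o$ is the directed edge of $\calG$ under the edge that
leads to $x$ from its parent. For $E\in I$, the types along a random ray form
an irreducible finite Markov chain. Its transition matrix $p_E(e,e')$ and its
stationary distribution $\pi_E$ are real analytic in $E$. Since $I$ is
chromatic, $p_E$ is not constant. So there are types $e_1,e_2$ for which
\begin{equation}\label{5.1}
f(E)=\pi_E(e_1)\,p_E(e_1,e_2)
\end{equation}
is not constant. By the real part of \eqref{2.1}, there is also a type $e_*$
whose $m$-function is not purely imaginary throughout $I$.

Call a compact interval $K\subset I$ \emph{good} if neither $f'$ nor the real
part of that $m$-function has a zero in $K$. Countably many good intervals
cover all of $I$ but a discrete set. We fix one, and from now on $c,C$ depend
only on $H$ and $K$. Let
\[
\calA(V)=\int_K\biggl(\frac{d\mu^V_{\ac}}{dE}\biggr)^{1/2}dE
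\]
Like Pearson \cite{Pe}, we will lower the a.c.\ part in a sequence of widely
separated stages. A single stage is given by

\begin{theorem}\label{T5.1}
There is a $q<1$ with the following property. For every $V_0\in\calV$ of finite
support and every $n_0$, there is a $V_1\in\calV$ of finite support that agrees
with $V_0$ for $\abs{x}\leq n_0$ and obeys $\calA(V_1)\leq q\calA(V_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T2} given Theorem~\ref{T5.1}]
Let $U_j$ be the set of $V\in\calV$ for which there is a continuous $\varphi>0$
on $K$ with
\[
\int_K\varphi\,d\mu^V+\int_K\varphi^{-1}\,dE<\frac1j
\]
The map $V\mapsto\mu^V$ is weakly continuous and $K$ is closed, so $U_j$ is
open. The left side is always at least $2\calA(V)$. For $V$ of finite support,
equality holds with $\varphi=(d\mu^V/dE)^{-1/2}$. So by truncating and then
iterating Theorem~\ref{T5.1}, we see that $U_j$ is dense. On $\bigcap U_j$, we
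have $\calA(V)=0$. By Baire's theorem, for $V$ in a dense $G_\delta$,
$\Ima m_o(E+i0)=0$ at a.e.\ point of every chromatic band.

For a.e.\ such $E$, all $m_x(E+i0)$ exist and are finite and nonzero. By
\eqref{1.6} and induction on $\abs{x}$, they are all real. The compression of
$(H+V-z)^{-1}$ to a ball about $o$ has a finite boundary value for a.e.\ $E$.
Its inverse is the compression of $H+V-z$, less diagonal terms $a_y^2m_y$, and
so has a real boundary value. Hence all diagonal Green's functions have real
boundary values a.e., and $H+V$ has no a.c.\ spectrum in the chromatic bands.

Finally, in a complete metric space of selfadjoint operators in which
convergence implies strong resolvent convergence, the operators with no
eigenvalue in a given closed set form a $G_\delta$ \cite{S95}. For a compact
subset of a band, this $G_\delta$ contains every $V$ of finite support, so it
is dense. One more countable intersection finishes the proof.
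\end{proof}

We turn to Theorem~\ref{T5.1}. Increasing $n_0$, we may suppose that $V_0$
vanishes for $\abs{x}>n_0$. Let $m_x^*$ be the $m$-functions of $H+V_0$. For
$E\in I$ and $y\succ x$, set
\[
\sigma_x=\sum_{w\succ x}a_w^2\Ima m_w^*,\qquad
p_y^*=\frac{a_y^2\Ima m_y^*}{\sigma_x},\qquad
\theta_x=\arg m_x^*\in(0,\pi)
\]
Let $P^*(x)$ be the product of the $p_y^*$ along the path from $o$ to $x$. Let
$\phi_x$ be the sum of the $\theta_w$ along that path, with both ends included.
For $\abs{x}>n_0$, we have $m_x^*=m_x^0$, so $c\leq\sigma_x\leq C$ on $K$.

We will take $V_1=V_0+W$ with $W$ random, and we write $\bbE$ for the
expectation over $W$. Say that $W$ has \emph{size $\varepsilon$}, where
$0<\varepsilon\leq1$, if there are finitely many disjoint shells
$B_k=\{n_k<\abs{x}\leq n_k'\}$, lying beyond depth $n_0$ and listed in order of
depth, and numbers $\delta_k\geq0$ with $\sum\delta_k^2=\varepsilon^2$, such that
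\begin{itemize}
\item[(i)] $W$ vanishes outside the shells;
\item[(ii)] its restrictions to the shells are independent and have mean zero;
\item[(iii)] along any ray from $o$, the sum of $\abs{W}$ over $B_k$ is at most
$3\delta_k$.
\end{itemize}
With $m_x$ now denoting the $m$-functions of $H+V_0+W$, put
\begin{equation}\label{5.2}
\rho(E)=\frac{\Ima m_o}{\Ima m_o^*},\qquad
S(E)=\sum_xP^*(x)\,\frac{W(x)}{\sigma_x}\,\sin2\phi_x
\end{equation}
We need two lemmas. In both, it is essential that the constants do not depend
on $V_0$.

\begin{lemma}\label{L5.2}
If $W$ has size $\varepsilon$, then
$\bbE\abs{\rho^{-1}-1-S}\leq C\varepsilon^2$ for all $E\in K$.
\end{lemma}

\begin{lemma}\label{L5.3}
Given $V_0$ and $\varepsilon$, for all large $k_0$ there is a $W$ of size
$\varepsilon$, supported in $\abs{x}>k_0^2$, with $\abs{W(x)}\leq v_{\abs{x}}$
and $\bbE S^2\geq c\varepsilon^2$ for all $E\in K$.
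\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L5.2}]
Let $z_x=(m_x-\Rea m_x^*)/\Ima m_x^*$. Then $\Ima z_o=\rho$, and $z_x=i$ for
large $\abs{x}$. By \eqref{1.6},
\[
-m_x^{-1}=\Rea(-1/m_x^*)+\sigma_x\hat z_x,\qquad
\hat z_x=\sum_{y\succ x}p_y^*z_y-\frac{W(x)}{\sigma_x}
\]
Since $\sigma_x=\Ima(-1/m_x^*)$, the map $\hat z_x\mapsto z_x$ is a real
M\"obius map that fixes $i$. Its derivative there is
$\sigma_x(m_x^*)^2/\Ima m_x^*=e^{2i\theta_x}$. So, with matrices acting as
M\"obius maps,
\begin{equation}\label{5.3}
z_x=T_x\biggl(\,\sum_{y\succ x}p_y^*z_y\biggr),\qquad
T_x=Q_{\theta_x}\biggl(1-\frac{W(x)}{\sigma_x}\,L\biggr)
\end{equation}
where
\[
Q_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\
-\sin\theta&\cos\theta\end{pmatrix},\qquad
L=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]

For $\Ima z>0$, define the positive matrix
\[
X(z)=\frac1{\Ima z}\begin{pmatrix}\abs{z}^2&\Rea z\\ \Rea z&1\end{pmatrix}
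\]
Then $X(i)=1$, $\det X(z)=1$, and $X(Tz)=TX(z)T^t$ for $T\in SL(2,\bbR)$. For
$u\in\bbR^2$, the function
$\langle u,X(z)u\rangle=\abs{u_1z+u_2}^2/\Ima z$ is convex in $z$. So
\eqref{5.3} gives the matrix inequality
$X(z_x)\leq\sum_{y\succ x}p_y^*\,T_xX(z_y)T_x^t$. Iterating up to a depth $n$
beyond the support of $W$,
\begin{equation}\label{5.4}
X(z_o)\leq Y\equiv\sum_{\abs{x}=n}P^*(x)\,\Pi_x\Pi_x^t
\end{equation}
Here, if $o=x_0,\dots,x_n=x$ is the path to $x$,
\[
\Pi_x=T_{x_0}\cdots T_{x_n}Q_{\phi_x}^{-1}
=\prod_{j=0}^n\biggl(1-\frac{W(x_j)}{\sigma_{x_j}}\,
Q_{\phi_{x_j}}LQ_{\phi_{x_j}}^{-1}\biggr)
\]
with the factors ordered from left to right.

Fix the path. The product of the factors that belong to $B_k$ is $1+A_k+A_k'$,
where $A_k$ is the part linear in $W$. By (i)--(iii), these products are
independent, $\bbE A_k=0$, $\|A_k\|\leq C\delta_k$, and
$\|A_k'\|\leq C\delta_k^2$. Let $\Pi^{(k)}$ be the product over the shells that
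precede $B_k$, and write $\|\cdot\|_2$ for the $L^2(\bbE)$ norm of the
Hilbert-Schmidt norm. Multiplication by the $k$th factor increases
$\|\Pi^{(k)}\|_2^2$ by a factor of at most $1+C\delta_k^2$, so
$\|\Pi^{(k)}\|_2\leq C$. In
\[
\Pi^{(k)}-1=\sum_{j<k}\Pi^{(j)}A_j+\sum_{j<k}\Pi^{(j)}A_j'
\]
the terms of the first sum are orthogonal, so
$\|\Pi^{(k)}-1\|_2\leq C\varepsilon$. Using orthogonality again,
\[
\biggl\|\Pi_x-1-\sum_kA_k\biggr\|_2
\leq\biggl\|\sum_k(\Pi^{(k)}-1)A_k\biggr\|_2+C\varepsilon^2\leq C\varepsilon^2
\]

It follows that $Y=1+Y_1+Y_2$, where $Y_1$ is the average over paths of
$\sum(A_k+A_k^t)$, and $\bbE\|Y_2\|\leq C\varepsilon^2$. The matrix $Y_1$ is
traceless. Its $(2,2)$ entry is $S$, because
$(Q_\phi LQ_\phi^{-1})_{22}=-\frac12\sin2\phi$. Since $\Tr X(z_o)\geq2$, the
nonnegative matrix $Y-X(z_o)$ has trace at most $\Tr Y_2$, and so has norm at
most $2\|Y_2\|$. Thus $\|X(z_o)-1-Y_1\|\leq3\|Y_2\|$. The $(2,2)$ entry of
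$X(z_o)$ is $\rho^{-1}$, so the lemma is proven.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L5.3}]
\emph{Step 1. Averages along rays.} Let $(\xi_j)$ be the Markov chain with matrix
$p_E$, $E\in K$, and any initial distribution. If $G$ is a function of pairs of
types, with stationary mean $\bar G$, then
\begin{equation}\label{5.5}
\biggl\|\sum_{j=1}^nG(\xi_j,\xi_{j+1})-n\bar G\biggr\|_{L^2}
\leq C\sqrt n\,\max\abs{G}
\end{equation}
Indeed, by irreducibility, the equation
$u-p_Eu=\sum_{e'}p_E(\cdot,e')G(\cdot,e')-\bar G$ has a solution with
$\abs{u}\leq C\max\abs{G}$. The quantities
$G(\xi_j,\xi_{j+1})-\bar G+u(\xi_{j+1})-u(\xi_j)$ are then bounded martingale
differences.

Under $P^*$, the types follow this chain beyond depth $n_0$. The earlier steps
change the sums below by amounts that depend on $V_0$ but not on $k$. We absorb
them by taking $k\geq k_0$ with $k_0$ large. Let
\[
B_k=\{x\mid k^2<\abs{x}\leq(k+1)^2\}
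\]
We draw three conclusions from \eqref{5.5}, valid for $E\in K$ and
$k^2<n\leq(k+1)^2$.

Let $\hat f(x)$ be the number of transitions from $e_1$ to $e_2$ on the path to
$x$, divided by $\abs{x}$. Let $\tilde E(x)$ be the point of $K$ at which $f$ is
closest to $\hat f(x)$. It depends only on $x$. Since $\abs{f'}\geq c$ on $K$,
we have $\abs{\tilde E(x)-E}\leq C\abs{\hat f(x)-f(E)}$, so
\begin{equation}\label{5.6}
\sum_{\abs{x}=n}P^*(x)\abs{\tilde E(x)-E}\leq\frac Ck
\end{equation}
Next, if $\lambda(E)$ is the stationary mean of $d\theta_x/dE$, then
\begin{equation}\label{5.7}
\sum_{\abs{x}=n}P^*(x)\abs{\phi_x'(E)-k^2\lambda(E)}\leq Ck
\end{equation}
Finally, if $y\succ x$ and $y$ has type $e_*$, then
\[
\abs{\sin2\phi_x}+\abs{\sin2\phi_y}\geq\abs{\sin2\theta_y}\geq c
\]
The expected number of such steps that a ray takes within $B_k$ is at least
$ck$. Therefore
\begin{equation}\label{5.8}
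\sum_{x\in B_k}P^*(x)\,\sigma_x^{-1}\sin^22\phi_x(E)\geq c_2k
\end{equation}
with $c_2>0$ depending only on $H$ and $K$.

\smallskip
\emph{Step 2. The potential.} Since $v_n$ is monotone and
$\sum\sqrt n\,v_n^2=\infty$, we have $\sum k^2v_{(k+1)^2}^2=\infty$. So we can
choose $h_k\in[0,v_{(k+1)^2}]$ for finitely many $k\geq k_0$ so that
$\delta_k=kh_k$ obeys $\sum\delta_k^2=\varepsilon^2$.

Let $\kappa\in(0,\frac12)$ be a small constant, to be fixed below. Let $t_k$ be
uniform on $[0,1]$ and $\vartheta_k$ uniform on $[0,2\pi]$, all independent.
For $x\in B_k$, let $\hat E(x)$ be the point of the grid
$(\kappa k)^{-1}(\bbZ+t_k)$ nearest to $\tilde E(x)$. For large $k_0$, it lies
in a fixed compact neighborhood of $K$ in $I$. Define
\begin{equation}\label{5.9}
W(x)=h_k\sin\bigl(2\phi_x(\hat E(x))+\vartheta_k\bigr),\qquad x\in B_k
\end{equation}
A ray meets $B_k$ in $2k+1\leq3k$ vertices, so $W$ has size $\varepsilon$.
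Also, $\abs{W(x)}\leq v_{\abs{x}}$.

\smallskip
\emph{Step 3. The variance.} Fix $E\in K$. Then
$S=\sum_kh_k\Ima(e^{i\vartheta_k}\Lambda_k)$, where
\[
\Lambda_k=\sum_{x\in B_k}P^*(x)\,\sigma_x^{-1}\sin(2\phi_x(E))\,
e^{2i\phi_x(\hat E(x))}
\]
So $\bbE S^2=\frac12\sum h_k^2\,\bbE\abs{\Lambda_k}^2$.

With probability $2\kappa^2$, the $k$th grid has a point $E'$ with
$\abs{E'-E}\leq\kappa/k$. Suppose this happens. Then $\hat E(x)=E'$ unless
$\abs{\tilde E(x)-E}\geq1/(4\kappa k)$. By \eqref{5.6}, the exceptions have
$P^*$-measure at most $C\kappa$ at each depth. Moreover,
$\abs{\phi_x''}\leq Ck^2$ near $K$, so by Taylor's theorem and \eqref{5.7},
\[
\sum_{\abs{x}=n}P^*(x)\abs{\phi_x(E')-\phi_x(E)-\Theta}\leq C\kappa,\qquad
\Theta=(E'-E)k^2\lambda(E)
\]
The number $\Theta$ is the same for all $x\in B_k$. It follows that
\[
\biggl|e^{-2i\Theta}\Lambda_k-\sum_{x\in B_k}P^*(x)\,\sigma_x^{-1}
\sin(2\phi_x(E))\,e^{2i\phi_x(E)}\biggr|\leq C\kappa k
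\]
The imaginary part of the sum is the left side of \eqref{5.8}. Fix $\kappa$ so
that $C\kappa\leq c_2/2$. Then $\abs{\Lambda_k}\geq c_2k/2$ with probability at
least $2\kappa^2$, and so $\bbE S^2\geq\frac14\kappa^2c_2^2\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5.1}]
Take $W$ from Lemma~\ref{L5.3}. Then $S$ is a sum of independent terms of mean
zero, the $k$th of which is bounded by $C\delta_k$. So
$\bbE S^2\leq C\varepsilon^2$ and $\bbE S^4\leq C\varepsilon^4$. By H\"older's
inequality,
\[
\bbE\abs{S}\geq(\bbE S^2)^{3/2}(\bbE S^4)^{-1/2}\geq c\varepsilon
\]
For $\rho>0$, one has $4\abs{1-\sqrt\rho\,}\geq\min(1,\abs{\rho^{-1}-1})$. Using
this, the bound $\min(1,\abs{S})\geq\abs{S}-S^2$, and Lemma~\ref{L5.2}, we get
\[
4\,\bbE\abs{1-\sqrt\rho\,}\geq c\varepsilon-C\varepsilon^2
\]
Fix a small $\varepsilon$ that depends only on $H$ and $K$. Then
$\bbE(1-\sqrt\rho\,)^2\geq c_3>0$ for all $E\in K$.

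Let $w$ be the density of $\mu^{V_0}$ on $K$. It is continuous and positive. By
Fubini's theorem, for each large $k_0$, we can pick a realization of $W$ with
\[
\int_K(1-\sqrt\rho\,)^2\sqrt w\,dE\geq c_3\calA(V_0)
\]
As $k_0\to\infty$, $\mu^{V_0+W}\to\mu^{V_0}$ weakly. Since $K$ is closed,
\[
\limsup_{k_0\to\infty}\int_K\rho\sqrt w\,dE
=\limsup_{k_0\to\infty}\int_Kw^{-1/2}\,d\mu^{V_0+W}\leq\calA(V_0)
\]
Now $2\sqrt\rho=1+\rho-(1-\sqrt\rho\,)^2$, so for large $k_0$,
\[
\calA(V_0+W)=\int_K\sqrt{\rho w}\,dE\leq(1-\tfrac14c_3)\,\calA(V_0)
\qedhere
\]
\end{proof}

\section{Chromatic Bands and Isotropic Operators}\label{s6}

To decide whether a band is chromatic, we continue the ratios \eqref{1.3} to
$z=\infty$, where they can be computed from the Jacobi parameters.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $I$ be a band that is not chromatic. Near $I$, set
$\tilde m_{xy}(z)=\overline{m_{xy}(\bar z)}$ and
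\[
\Delta_x=\sum_{y\sim x}a_{xy}^2(m_{xy}-\tilde m_{xy})
\]
By hypothesis, there are constants $q_{xy}\in(0,1)$ with $\sum_{y\sim x}q_{xy}=1$
and
\begin{equation}\label{6.1}
a_{xy}^2(m_{xy}-\tilde m_{xy})=q_{xy}\Delta_x
\end{equation}
Since \eqref{2.1} holds for both $m$ and $\tilde m$,
\begin{equation}\label{6.2}
\frac1{\tilde m_{yx}}-\frac1{m_{yx}}=(1-q_{xy})\Delta_x
\end{equation}
Divide \eqref{6.1} by \eqref{6.2}, and multiply by the same quotient with $x$
and $y$ exchanged. This gives
\begin{equation}\label{6.3}
a_{xy}^4\,m_{xy}m_{yx}\tilde m_{xy}\tilde m_{yx}
=\frac{q_{xy}q_{yx}}{(1-q_{xy})(1-q_{yx})}
\end{equation}

All these functions are algebraic. So we can continue them, together with
\eqref{6.1}--\eqref{6.3}, along a vertical half-line that starts in $I$ and
misses their finitely many singularities and zeros. As $z\to\infty$ on this
line, each $\tilde m_{xy}$ is asymptotic to a multiple of a power of $z$, while
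\begin{equation}\label{6.4}
m_{xy}=-\frac1{z-b(y)}+O(\abs{z}^{-3})
\end{equation}
By \eqref{6.3}, $\tilde m_{xy}\tilde m_{yx}$ has exact order $\abs{z}^2$. So one
factor, say $\tilde m_{yx}$, has order at least $\abs{z}$. Then $\Delta_x$ has
exact order $\abs{z}$ by \eqref{6.2}, and so does $\tilde m_{xy}$ by
\eqref{6.1}. Thus both factors have exact order $\abs{z}$, for every edge.

Now \eqref{6.2} reads $(1-q_{xy})\Delta_x=z-b(x)+O(\abs{z}^{-1})$ for all
$y\sim x$. Hence $q_{xy}=1/d(x)$, and \eqref{6.1} becomes
\begin{equation}\label{6.5}
a_{xy}^2\tilde m_{xy}=-\frac{z-b(x)}{d(x)-1}+O(\abs{z}^{-1})
\end{equation}
By \eqref{6.2} and \eqref{2.1},
\[
\frac1{\tilde m_{yx}}-a_{xy}^2m_{xy}
=\biggl(1-\frac1{d(x)}\biggr)\Delta_x-z+b(x)-\sum_{w\sim x}a_{xw}^2m_{xw}
\]
The right side does not depend on $y$. By \eqref{6.4} and \eqref{6.5}, the left
side is
\[
-\frac{a_{xy}^2(d(y)-2)}{z-b(y)}+O(\abs{z}^{-3})
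\]
Comparing the coefficients of $z^{-1}$ and $z^{-2}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
If $d(x)$ or $a_{xy}$ is constant, the conclusion of Theorem~\ref{T3} says that
$H$ is isotropic. So if $H$ is not isotropic, every band is chromatic, and
Theorems~\ref{T1} and \ref{T2} give the result.

If $H$ is isotropic, then $m_{xy}$ does not depend on $y$. No band is
chromatic, and Theorem~\ref{T1} covers the case $\sum v_n^2<\infty$.

Suppose, finally, that $H$ is isotropic and $\sum v_n^2=\infty$. This case is in
essence one-dimensional (compare \cite{KLS}). We run the argument of
Section~\ref{s5} in the closed subset of $\calV$ formed by the potentials that
depend only on $\abs{x}$. Only Lemma~\ref{L5.3} needs to be replaced.

For such $V_0$, the quantities $\sigma_x$ and $\phi_x$ depend only on
$n=\abs{x}$, and beyond $n_0$, $m_x^*$ depends only on the parity of $n$. For at
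least one parity, its real part does not vanish identically on the band, and we
take $K$ to avoid the zeros. Then the sum of $\sin^22\phi_n$ over any three
consecutive depths beyond $n_0$ is at least $c$. Let the shells be single
depths, and let $W=\pm\delta_n$ at depth $n$, with independent uniform signs.
Since $\sum_jv_{3j+2}^2=\infty$, we can choose, as far out as we wish,
\[
\delta_{3j}=\delta_{3j+1}=\delta_{3j+2}\leq v_{3j+2},\qquad
\sum\delta_n^2=\varepsilon^2
\]
with only finitely many $\delta_n$ nonzero. Then
$\bbE S^2=\sum\delta_n^2\sigma_n^{-2}\sin^22\phi_n\geq c\varepsilon^2$, as
required.
\end{proof}

{\it Remark.} Theorems~\ref{T1} and \ref{T2} hold for every $H$ of the form
\eqref{1.1}. Outside the setting of Theorem~\ref{T4}, we have not classified
the bands that fail to be chromatic, and we do not claim that
$\sum v_n^2<\infty$ is optimal for them.

\end{document}
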